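# Onset of the density instability in dipolar lattice bosons: a sharp finite-size law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo simulations of hard-core dipolar bosons on a square lattice, at azimuthal angle $\varphi=45^\circ$, have found a direct first-order transition from the empty to the filled lattice above a polar angle $\theta_i$ of $62^\circ$–$68^\circ$. We determine rigorously how this instability depends on system size. In the thermodynamic limit it occurs if and only if $\theta=90^\circ$ and the ratio $V/J$ of interaction to hopping is at least $g_c$, where $1.77<g_c<2.60$. For every $V/J>g_c$, the onset angle on an $L\times L$ torus obeys $\cos^2\theta_i\sim\tau/(V\ln L)$, where $\tau$ is the tension of a quantum domain wall. The same constant fixes the exponentially narrow window of chemical potential in which the infinite system has intermediate filling. We also give explicit bounds at finite $L$, and show that for $\theta<90^\circ$ the bulk filling is continuous at every temperature.

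## I. INTRODUCTION

Magnetic atoms in optical lattices now realize extended Bose–Hubbard models in which dipolar forces dominate tunneling [1,2]. Using erbium, Su *et al.* [2] imaged checkerboard and stripe solids, several of which had appeared in quantum Monte Carlo studies [3]. For nearly in-plane dipoles they also observed a self-bound insulator, made of one filled and one empty region.

Hebib *et al.* [4] recently simulated this regime on lattices of side $L\le48$. Above an angle $\theta_i$ between $62^\circ$ and $68^\circ$, their ground state jumps from filling $n=0$ to $n=1$ as the chemical potential is raised. They also found that temperature moves the onset to larger angles and stabilizes phase-separated states near half filling.

There is reason to expect a dependence on size. Spivak and Kivelson [5] argued that an isotropic $1/r^3$ repulsion replaces two-dimensional phase coexistence by finite domains. Biskup, Chayes and Kivelson [6] proved that the classical Ising ferromagnet with this repulsion has no spontaneous magnetization. Variational calculations give a domain size exponential in the wall tension [7], which can exceed any sample [8]. For a classical continuum model of magnetic films, Knüpfer, Muratov and Nolte [9] proved the corresponding threshold between single-domain and multidomain ground states. These works do not cover the present model. Here the interaction changes sign with direction and supplies the wall tension itself, and the walls fluctuate quantum mechanically.

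In this work we establish the logarithmic law for the onset angle, with its sharp constant, without expanding in $J/V$ or assuming a domain shape. The main step is a lower bound on the energy of an arbitrary quantum state in terms of the wall tension. We measure the occupations on a sparse grid and turn each cell of the grid into a trial state for a single wall.

Section II defines the model. Section III states and proves the zero-temperature results, Section IV treats finite temperature, and Section V concludes.

## II. HAMILTONIAN

We label sites $i=(x,y)$ by $s=x+y$ and $m=x-y$, which have equal parity. A *diagonal* is a line of fixed $m$. It runs along $d=(1,1)$, the in-plane direction of the dipoles. A *row* is a line of fixed $s$. The $L\times L$ torus consists of $L$ rows, each $2L$-periodic in $m$.

For hard-core bosons with $V>0$ and $J\ge0$, the model of Ref. [4] is

$$H=H_J+\frac V2\sum_i\sum_{r\ne0}v_\theta(r)\,n_in_{i+r}-\mu N,\qquad H_J=-J\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i).\tag{1}$$

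Here $v_\theta=\sin^2\theta\,v_\parallel+\cos^2\theta\,v_\perp$, with

$$v_\parallel=\frac{2\sqrt2\,(m^2-2s^2)}{(s^2+m^2)^{5/2}},\qquad v_\perp=\frac{2\sqrt2}{(s^2+m^2)^{3/2}}=\frac1{|r|^3}.\tag{2}$$

We sum $r$ over all of $\mathbb Z^2$, so every periodic image is included. Cutoffs are discussed in Sec. III A. We have $\sum_r v_\perp=Z=9.0336$ and $\sum_r v_\parallel=-Z/2$. Define

$$Q=-\frac14\sum_{i,r}v_\parallel(r)(n_i-n_{i+r})^2,\qquad R=\frac14\sum_{i,r}v_\perp(r)(n_i-n_{i+r})^2.\tag{3}$$

Since $n_i^2=n_i$, we can write $H=\mathcal H_\theta-(\mu-\mu_0)N$, where $\mu_0=\frac V2\sum_r v_\theta$ and

$$\mathcal H_\theta=\mathcal H-V\cos^2\theta\,(Q+R),\qquad \mathcal H=H_J+VQ.\tag{4}$$

The operator $\mathcal H_\theta$ is particle–hole symmetric and annihilates the empty and full states. The transition between them is therefore direct exactly when $\mathcal H_\theta\ge0$. Clearly $R\ge0$, and Lemma 1 below gives $Q\ge0$. So $\mathcal H_\theta$ increases with $\theta$, and we define $\theta_i(L)$ as the smallest angle at which $\mathcal H_\theta\ge0$.

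In the thermodynamic limit, the ground state has intermediate filling in a window $|\mu-\mu_0|<\Delta$. The transition is direct when $\Delta=0$, that is, when the ground-state energy per site of $\mathcal H_\theta$ vanishes.

We count unequal pairs with $P=\sum_{\langle ij\rangle}(n_i-n_j)^2$ and $P_d=\sum_i(n_i-n_{i+d})^2$. All these operators are translation invariant, so inequalities between them need only be checked in translation-invariant states. In such a state $D(r)=\langle(n_i-n_{i+r})^2\rangle$ is subadditive in $r$, and

$$D(r)\le|r|_1\,\varrho,\qquad\varrho=\langle P\rangle/L^2.\tag{5}$$

Below, $C$ and $c$ denote positive constants that may depend on $V/J$ and on their subscripts.

We next define the wall tension. The function $v_\parallel$ is a second derivative in $s$, so its integral along a diagonal with $m\neq0$ vanishes. Poisson summation then gives

$$\Big|\sum_{k\in\mathbb Z}v_\parallel(s+2Mk,m)\Big|\le C_M\,e^{-|m|/C_M}.\tag{6}$$

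A *strip state* is a state $\omega$ on $\mathbb Z^2$ with two properties:

- It is invariant under translation by $Md$ for some integer $M$.
- For some $w$, all sites with $m\le-w$ are frozen at one occupation $n_-$, and all sites with $m\ge w$ at one occupation $n_+$.

Its energy per unit length is

$$\mathcal E(\omega)=\frac1{\sqrt2M}\sum_{0\le s(i)<2M}\omega\Big(-\frac J2\sum_{j\sim i}(a_i^\dagger a_j+\text{h.c.})-\frac V4\sum_rv_\parallel(r)(n_i-n_{i+r})^2\Big).$$

The outer sum converges by Eq. (6). We call $\omega$ a *wall* if $n_-\ne n_+$. The tension $\tau$ is the infimum of $\mathcal E$ over all walls. The critical coupling $g_c$ is the smallest $V/J$ for which $\mathcal E\ge0$ on all strip states with $n_-=n_+$. Neither quantity depends on $\theta$.

## III. DENSITY INSTABILITIES AT T=0

### A. Results

**Theorem 1.** *The critical coupling satisfies $16/Z\le g_c\le3\sqrt3/2$.*

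*(a) $\Delta=0$ if and only if $\theta=90^\circ$ and $V/J\ge g_c$. For $V/J<g_c$, large tori have no direct transition at any angle.*

*(b) For $V/J>g_c$, we have $\tau>0$ and*

$$\lim_{L\to\infty}\cos^2\theta_i(L)\,\ln L=\tau/V.\tag{7}$$

*(c) Let $V/J>g_c$, and let $\varrho_\infty$ be any large-$L$ limit point of $\varrho$ in ground states at $\mu=\mu_0$. Then*

$$\lim_{\theta\to90^\circ}\cos^2\theta\,\ln\frac V\Delta=\lim_{\theta\to90^\circ}\cos^2\theta\,\ln\frac1{\varrho_\infty}=\frac\tau V.\tag{8}$$

The length $1/\varrho_\infty$ measures the mean distance between domain walls. The next theorem makes these statements quantitative. It involves the classical tension $\tau_0\approx0.481V$, given in Sec. III B by a Bessel series.

**Theorem 2.** *(a) For $V/J\ge3\sqrt3/2$,*

$$\tau_0-\sqrt2\Big[\tfrac7{18}V-\sqrt{(\tfrac7{18}V)^2-J^2}\Big]\le\tau\le\tau_0.\tag{9}$$

*(b) Let $L\ge12$ be even. For any $J$, the transition is not direct if*

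$$\cot^2\theta\ge\frac{0.482}{\ln L+0.2}.\tag{10}$$

*It is direct if $\theta\ge45^\circ$ and*

$$\kappa_L\equiv\frac{\sin^2\theta}3-\frac{\cos^2\theta}{\sqrt2}\big[\ln(2L)+0.3\big]\ge0,\qquad\kappa_L\Big(\kappa_L+\frac{|\cos2\theta|}9\Big)\ge\frac{J^2}{V^2}.\tag{11}$$

At the experimental value $V/J=10$, these bounds give:

- $0.462<\tau/V<0.482$;
- $68^\circ<\theta_i(20)\le74^\circ$ and $71^\circ<\theta_i(48)\le75^\circ$;
- at $\theta=80^\circ$, a direct transition for all even $L$ from $12$ to $5\times10^4$, and none for even $L\ge5\times10^6$.

Thus at $80^\circ$ the jump reported in Ref. [4] is the true ground-state behavior of tori far larger than any simulated, although it is absent in the thermodynamic limit.

The onset angles of Ref. [4] lie several degrees below ours. Those simulations cut off the interaction at distance $L$, and we do not attempt to account for the difference. A cutoff at any distance proportional to $L$ changes $\mathcal H_\theta$ by only $O(VL)$. The trial state in Eq. (19) below gains an energy of order $V\cos^2\theta\,L\ln L$. The onset therefore tends to $90^\circ$ with any such cutoff, although the constant in Eq. (7) may change.

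### B. Reduction to staircases

Let $W(l)$ be the sum of $v$ over the diagonal $m=l\ge1$. Poisson summation gives

$$W_\parallel(l)=4\sqrt2\pi^2\sum_{k\ge1}(-1)^{kl}k^2K_0(\pi kl),\qquad W_\perp(l)=\frac{2\sqrt2}{l^2}\Big[1+2\pi l\sum_{k\ge1}(-1)^{kl}kK_1(\pi kl)\Big].\tag{12}$$

So $W_\parallel(l)$ has sign $(-1)^l$ and decays exponentially, while $W_\perp$ has a $1/l^2$ tail. The values $K_0(\pi)=0.029509$, $K_0(2\pi)=9.166\times10^{-4}$ and $K_0(3\pi)=3.25\times10^{-5}$ give $W_\parallel(l)=-1.458,\ 0.0514,\ -0.0018$ for $l=1,2,3$. We will need

$$\sigma_0=-\frac12\sum_{l\ge1}lW_\parallel(l)=0.680,\qquad\sigma_1=\frac12\Big[|W_\parallel(1)|-\sum_{l\text{ even}}lW_\parallel(l)\Big]=0.677.$$

The wall with every site frozen has $\mathcal E=\tau_0\equiv\sigma_0V/\sqrt2$.

Two adjacent rows form a *staircase*, whose occupations are a sequence $\eta_m$ of period $2L$. There are $L$ staircases, and each nearest-neighbor bond lies in exactly one of them. Set

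$$U_{\parallel,\perp}(\eta)=\frac12\sum_{m,\;l\ge1}W_{\parallel,\perp}(l)(\eta_m-\eta_{m+l})^2,\qquad Q_{\rm st}=-\frac12\sum_\eta U_\parallel,\qquad R_{\rm st}=\frac12\sum_\eta U_\perp.\tag{13}$$

**Lemma 1.** *For every configuration,*

$$Q_{\rm st}\ge\tfrac13P,\qquad Q-Q_{\rm st}\ge\tfrac16P_d,\qquad R-R_{\rm st}\le Q-Q_{\rm st}.\tag{14}$$

*Proof.* If $\eta$ changes value $\nu$ times per period, then $\sum_m(\eta_m-\eta_{m+l})^2\le l\nu$. Use this for even $l$, and drop the favorable terms with odd $l\ge3$. This gives $-U_\parallel\ge\sigma_1\nu$, and hence the first inequality.

For the other two, start from

$$(s^2+m^2+\zeta^2)^{-1/2}=\frac1{2\pi}\int dq\,dz\;u^{-1}e^{-u|s|-iqm-iz\zeta},\qquad u=\sqrt{q^2+z^2}.$$

Differentiating twice in $s$ or in $\zeta$, at $\zeta=0$, gives for $s\ne0$

$$\int dm\;v(s,m)e^{iqm}=-2\sqrt2\int dz\;\gamma\,e^{-u|s|},\qquad\gamma_\parallel=u,\quad\gamma_\perp=-z^2/u.\tag{15}$$

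Let $\hat v(p,q)=\sum v(s,m)e^{i(ps+qm)}$ and $u_k=\sqrt{(q-\pi k)^2+z^2}$. Poisson summation in $m$ and a geometric sum in $s$ show that, up to a function of $q$ alone,

$$\hat v(p,q)=-\sqrt2\sum_{k\in\mathbb Z}\int dz\;\gamma\Big[\frac{\sinh u_k}{\cosh u_k-(-1)^k\cos p}-1\Big].$$

For $|t|\le1$ we have the identity

$$\frac{\sinh u}{\cosh u-t}=\frac{\cosh u+t}{\sinh u}-\frac{1-t^2}{\sinh u\,(\cosh u-t)}.$$

Its first term is linear in $t$, and its second vanishes at $t=\pm1$. Therefore

$$\hat v(p,q)=\frac{1+\cos p}2\hat v(0,q)+\frac{1-\cos p}2\hat v(\pi,q)+G\sin^2p,$$

$$G=\sqrt2\sum_k\int\frac{\gamma\,dz}{\sinh u_k\,[\cosh u_k-(-1)^k\cos p]}.\tag{16}$$

The first two terms describe couplings $W(l)$ within a row for even $l$, and $W(l)/2$ between adjacent rows for odd $l$. These are the couplings in Eq. (13). With $\hat n$ the Fourier transform of the configuration, it follows that

$$Q-Q_{\rm st}=\frac1{2L^2}\sum_{p,q} G_\parallel\sin^2p\,|\hat n|^2,\qquad R-R_{\rm st}=\frac1{2L^2}\sum_{p,q}|G_\perp|\sin^2p\,|\hat n|^2.$$

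Since $|\gamma_\perp|\le\gamma_\parallel$, the third inequality follows.

Finally, $\sinh u\le ue^{u^2/6}$ and $\cosh u+1\le2e^{u^2/4}$. The integrand of $G_\parallel$ is thus at least $\frac12e^{-5u_k^2/12}$. Integrating over $z$ and applying Poisson summation in $k$ gives

$$G_\parallel\ge\frac{12}{5\sqrt2}\Big(1-2\sum_{k\ge1}e^{-12k^2/5}\Big)>\frac43.$$

As $P_d=4L^{-2}\sum\sin^2p\,|\hat n|^2$, the second inequality follows. ∎

The positivity of $\gamma_\parallel$ is a form of reflection positivity [10], which has been used for classical in-plane dipoles in Ref. [11]. The next lemma controls the hopping. For $\lambda=0$ it is the known bond inequality behind the diagonal interface of the XXZ ferromagnet [12].

**Lemma 2.** *Let $\kappa,\lambda\ge0$ satisfy $\kappa(\kappa+4\lambda)\ge J^2$, and put $A=\sqrt{(\kappa+2\lambda)^2-J^2}-2\lambda\ge0$. For any $\epsilon_{ij}\in[-1,1]$,*

$$H_J+\kappa P+6\lambda P_d\ge A\sum_{\langle ij\rangle}\epsilon_{ij}(n_i-n_j).\tag{17}$$

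*Proof.* Let $X_{ij}$ count the unequal pairs among $(i,i\pm d)$ and $(j,j\pm d)$. An unequal pair along $d$ is touched by eight bonds. Four of them form two paths joining the pair, and each path contains exactly one unequal bond. Hence $\sum_{\langle ij\rangle}(n_i-n_j)^2X_{ij}\le6P_d$.

It remains to bound, for each bond,

$$(n_i-n_j)^2(\kappa+\lambda X_{ij})-J(a_i^\dagger a_j+\text{h.c.})-A\epsilon_{ij}(n_i-n_j).$$

This operator vanishes when $n_i=n_j$. Otherwise a hop sends $X_{ij}$ to $4-X_{ij}$. Each resulting $2\times2$ block has lowest eigenvalue at least $\kappa+2\lambda-\sqrt{(2\lambda+A)^2+J^2}=0$. ∎

### C. Trial states and explicit bounds

Given a strip state $\omega$, restrict it to $0\le s<2L$ and wrap it once around the torus. Place $k$ independent copies on diagonals at least $h$ apart, counting periodic images. If $\omega$ is a wall, take $k$ even and reflect every second copy so that the frozen regions match.

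**Lemma 3.** *As $h\to\infty$, uniformly in $L$ and $k$, this state satisfies*

$$\langle\mathcal H\rangle=\sqrt2Lk\,[\mathcal E(\omega)+o(1)].\tag{18}$$

*If $\omega$ is a wall, it also satisfies*

$$\langle\mathcal H_\theta\rangle\le\sqrt2Lk\,[\mathcal E(\omega)+o(1)-V\cos^2\theta\,(\ln h-C_\omega)].\tag{19}$$

*Proof.* Group the terms of $Q$ by pairs of diagonals. If one diagonal is frozen, the sum along it gives $W_\parallel$, which is exponentially small at large separation. Unfrozen diagonals in different copies contribute $O(h^{-2})$ per unit length. The seam and the incomplete last period contribute $O(1)$ per copy. This proves Eq. (18).

Across each wall there are at least $l-2w$ pairs of frozen diagonals at separation $l\le h/2$. Each adds $LW_\perp(l)/2$ to $R$. By Eq. (12), $\langle R\rangle\ge\sqrt2Lk(\ln h-C_\omega)$. Equation (19) follows because $Q\ge0$. ∎

*Bounds on $g_c$.* Take $\kappa=V/3$ and $\lambda=V/36$. Lemmas 1 and 2 give $\mathcal H\ge0$ when $J^2\le4V^2/27$, and Eq. (18) then gives $g_c\le3\sqrt3/2$. Since $\mathcal E$ is linear in $J$, the condition defining $g_c$ holds for all $V/J\ge g_c$.

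For the lower bound, put every site of a strip of width $2w$ in the state $(|0\rangle+|1\rangle)/\sqrt2$. The energy per site is $VZ/16-J+O(w^{-1}\ln w)$, so $g_c\ge16/Z$.

*Proof of Theorem 2(a).* The frozen wall gives the upper bound. For the lower bound, place two copies of any wall on a large torus, $\lfloor L/2\rfloor$ apart. The staircases cross them $4L$ times in total. Up to exponentially small terms, $-U_\parallel$ is a sum over crossings.

At each crossing $\eta$ changes value an odd number $\nu$ of times. The contribution is $\sigma_0$ if $\nu=1$, and at least $\sigma_1\nu$ otherwise. Since $\sigma_1>2/3$ and $3\sigma_1>\sigma_0+4/3$, it is always at least $\sigma_0+\frac23(\nu-1)$. Thus

$$Q\ge\tfrac13P+\tfrac16P_d+4L\big(\tfrac12\sigma_0-\tfrac13\big)-o(1).$$

In Eq. (17), with $\kappa=V/3$ and $\lambda=V/36$, choose signs so that the sum telescopes to $+1$ at each crossing. Then $\langle\mathcal H\rangle\ge4L(\sigma_0V/2-V/3+A)-o(1)$. Comparison with Eq. (18) gives Eq. (9). ∎

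*Positivity of $\tau$.* Two distant copies of a wall form a strip state with $n_-=n_+$. By the estimate in Lemma 3, its energy is $2\mathcal E+o(1)$. Hence $\tau\ge0$ for $V/J\ge g_c$. At $J=0$, Eq. (9) gives $\tau=\tau_0$. Linear interpolation of $\mathcal E$ between $J=0$ and $J=V/g_c$ now gives $\tau\ge(1-g_cJ/V)\tau_0$.

*Proof of Theorem 2(b).* Let $\|l\|_L$ be the distance from $l$ to $L\mathbb Z$, and set

$$S(L)=\frac1{2\sqrt2}\sum_{l\ge1}W_\perp(l)\,\|l\|_L.$$

The $1/l^2$ part of Eq. (12) contributes

$$\sum_{l=1}^{L/2}\frac{\pi^2l}{L^2\sin^2(\pi l/L)}=\sum_{l=1}^{L/2}\Big[\frac1l+\frac\pi LF\Big(\frac{\pi l}L\Big)\Big],\qquad F(t)=\frac t{\sin^2t}-\frac1t,$$

with the last term halved. The function $F$ is convex, and $\int_0^{\pi/2}F=1-\ln(\pi/2)$. For $L\ge12$, the trapezoidal rule gives $\ln L+1+\gamma_E-\ln\pi$ with error below $0.012$, where $\gamma_E$ is Euler's constant. The Bessel part contributes $-2\pi[K_1(\pi)-3K_1(2\pi)+4K_1(3\pi)-\cdots]=-0.195$. Hence $0.2<S(L)-\ln L<0.3$.

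Now fill $L/2$ consecutive diagonals. This state has $\langle H_J\rangle=0$, $Q<2\sqrt2L\times0.482$ and $R=2\sqrt2LS(L)$. Its energy is negative under condition (10).

Conversely, the bound $\sum_m(\eta_m-\eta_{m+l})^2\le\nu\|l\|_{2L}$ gives $R_{\rm st}\le S(2L)P/\sqrt2$. For $\theta\ge45^\circ$, Lemma 1 then yields

$$\mathcal H_\theta\ge H_J+V\kappa_LP+\tfrac16V|\cos2\theta|\,P_d.$$

By Lemma 2, this is nonnegative under condition (11). ∎

### D. A sharp lower bound on the energy

We first decouple the long-range interaction along the dipoles. For a real function $f$ on the torus, define $Q(f)$ by Eq. (3). Cut the torus along some rows into bands $S$. Let $f^S$ be the extension of $f|_S$ to the plane by repeated reflection in the two bounding rows. Let $Q_S$ denote the sum (3) with $i$ restricted to $S$, the bounding rows having weight $1/2$.

**Lemma 4.** $Q(f)\ge\sum_SQ_S(f^S)$.

*Proof.* Expand the squares. Terms involving a single row are the same on both sides. Let $F_s$ be a Fourier coefficient of row $s$ in the variable $m$. By Eq. (15), the remaining terms are a superposition, with nonnegative weights, of the forms $-\sum_{s}\sum_{s'\ne s}e^{-u|s-s'|}\bar F_sF_{s'}$. Here $s$ runs over one period and $s'$ over $\mathbb Z$. We may add the terms $s'=s$ to both sides.

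The kernel $e^{-u|s|}$ is the Green function of a nearest-neighbor operator, so

$$\sum_{s,s'}e^{-u|s-s'|}\bar F_sF_{s'}=\max_\phi\sum_s\Big[2\,\mathrm{Re}\,\bar\phi_sF_s-\frac{|\phi_{s+1}-\phi_s|^2+(2\cosh u-2)|\phi_s|^2}{2\sinh u}\Big].$$

The sequence $\phi$ obeys the same periodic or antiperiodic condition as $F$. Split the sum into bands, sharing the on-site terms of each cut row equally. Maximizing in each band separately can only increase the result. Each separate problem has Neumann boundary conditions, and its maximum is the corresponding form for the reflected sequence. ∎

For even $w$, write $D_w=D\big((w/2,-w/2)\big)$. The quantity $\sqrt2D_w/w$ measures the wall length per site, as resolved at scale $w$.

**Proposition.** *Let $V/J\ge g_c$ and $\delta>0$. There is an even $w$ such that, for all large $L$ and all translation-invariant states,*

$$\langle\mathcal H\rangle\ge\tau L^2\,\frac{\sqrt2D_w}w-\delta V\langle P\rangle.\tag{20}$$

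*Proof.* We use three scales $b\ll M\ll w$, fixed at the end.

*Step 1: measurement.* Cut the torus along rows into bands $S$ of widths $M_S\in[M,2M]$. Cut each band along diagonals with even $m$ into boxes $B$. All boxes have width $w$, except one per band of width in $[w,2w]$. Add further rows so that consecutive chosen rows are between $b$ and $2b$ apart.

Measure the occupations on all chosen rows and diagonal segments. Write $\xi$ for the outcome, $\langle\cdot\rangle_\xi$ for the resulting state, and $\mathbb E$ for the average over outcomes.

On average, the measurement only removes the hopping energy of bonds touching a measured site. There are at most $CL^2/b$ such bonds. Each has $|\langle a_i^\dagger a_j+\text{h.c.}\rangle|\le\langle(n_i-n_j)^2\rangle\le\varrho$. The energy therefore changes by at most $CJ\langle P\rangle/b$.

*Step 2: correlations between boxes.* Put $f_i=\langle n_i\rangle_\xi$ and $c_{ij}=\langle n_in_j\rangle_\xi-f_if_j$. Then

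$$\langle Q\rangle_\xi=Q(f)+\frac Z4\sum_ic_{ii}+\frac12\sum_{i,r}v_\parallel(r)\,c_{i,i+r}.\tag{21}$$

For variables with values $0$ and $1$, we have $|c_{ij}|\le c_{ii}$. Every site $i$ is within $2b$ steps of a measured site $i^*$. Hence $\mathbb Ec_{ii}\le\langle(n_i-n_{i^*})^2\rangle\le2b\varrho$.

In the last sum of Eq. (21), discard the terms for which $i+r$ lies outside the box containing $i$. Periodic images of the box count as outside. The error at $i$ is at most $Cc_{ii}/\mathrm{dist}(i,\partial B)$. The total mean error in $Q$ is thus at most $C\langle P\rangle\,b\ln M/M$.

*Step 3: the mean density.* Apply Lemma 4 to $Q(f)$. In each band fix a row with even $s$. For a box bounded by the diagonals $m_-<m_+$, let $i_\pm$ be the sites where this row meets them. Define $f^B$ on the plane by

$$f^B=\begin{cases}\xi(i_-),&m\le m_-,\\ f^S,&m_-<m<m_+,\\ \xi(i_+),&m\ge m_+.\end{cases}$$

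We compare $Q_S(f^S)$ with $\sum_{B\subset S}Q_S(f^B)$. All these functions are $2M_S$-periodic in $s$. After summing over periods, the kernel decays exponentially in $m$, by Eq. (6).

Pairs lying strictly between two consecutive cuts contribute equally to both expressions. Every other nonzero term comes from a pair that straddles or touches a cut. A given cut has at most $CM^2(l+1)$ such pairs at separation $l$ in $m$. For each, the squared difference equals $(f_i-f_j)^2$ for two sites of the band at distance at most $C(M+l)$. By Jensen's inequality and Eq. (5), its mean is at most $C(M+l)\varrho$.

Each cut therefore produces a mean error of at most $C_M\varrho$. The total is at most $C_M\langle P\rangle/w$.

Steps 1–3 give

$$\langle\mathcal H\rangle\ge\mathbb E\sum_BE_B-\Big(\frac{CJ}b+\frac{CVb\ln M}M+\frac{C_MV}w\Big)\langle P\rangle,$$

where, with $H_J^B$ the hopping in the interior of $B$,

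$$E_B=\langle H_J^B\rangle_\xi+V\Big[Q_S(f^B)+\frac Z4\sum_{i\in B}c_{ii}+\frac12\sum_{i\ne j\in B}v_\parallel(i-j)\,c_{ij}\Big].$$

*Step 4: each box defines a strip state.* Take the reduced state of $\langle\cdot\rangle_\xi$ on the interior of $B$. Place an independent, reflected copy of it in every mirror image of $B$. Freeze all remaining sites at the values of $f^B$, which are $0$ or $1$ there.

The result is a strip state with $n_\pm=\xi(i_\pm)$ and mean density $f^B$. Its covariances are $c_{ij}$ within a copy and zero between copies. Its energy per copy is thus exactly $E_B$, and each copy has length $M_S/\sqrt2$. By the definitions of $\tau$ and $g_c$,

$$E_B\ge\tau\,\frac{M_S}{\sqrt2}\,[\xi(i_+)-\xi(i_-)]^2.$$

Each band has at least $2L/w-2$ boxes of width $w$, and for these the squared bracket has mean $D_w$. Using $\sum_SM_S=L$, $0\le\tau\le V$ and $D_w\le w\varrho$, we obtain

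$$\mathbb E\sum_BE_B\ge\tau L^2\,\frac{\sqrt2D_w}w-\frac{CVw}L\langle P\rangle.$$

Choosing $b$, $M$, $w$ and $L$ successively large proves Eq. (20). ∎

### E. Proof of Theorem 1

*Part (a).* If $V/J<g_c$, some strip state with $n_-=n_+$ has $\mathcal E<0$. By Eq. (18), one copy gives negative energy on every large torus. Copies at a fixed large spacing give negative energy per site. Both statements hold at all angles, since $\mathcal H_\theta\le\mathcal H$.

If $\theta<90^\circ$, Eq. (19) gives negative energy per site for large fixed $h$. If $\theta=90^\circ$ and $V/J\ge g_c$, Eq. (20) gives $\mathcal H\ge-2\delta VL^2$ for every $\delta$ and large $L$. Hence $\Delta=0$ in this case only.

*A bound on the repulsion.* Let $V/J>g_c$ from now on. At hopping $J_c=V/g_c$, the Proposition and Lemma 1 give $\mathcal H\ge-3\delta VQ$. The operator at hopping $J<J_c$ is a convex combination of this one and $VQ$. Taking $\delta$ small, we find for large $L$

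$$\mathcal H\ge cVQ\ge cVP/3.\tag{22}$$

Two sites $l$ steps apart on a staircase satisfy $D\le lD_w/w+w\varrho$, by subadditivity. Fix $\ell\ge2$ and use this in Eq. (13) for $l\le\ell$. For $l>\ell$, use $D\le D_{\max}\equiv\max_rD(r)$. With Eq. (12), this gives

$$\frac{\langle R_{\rm st}\rangle}{L^2}\le\frac{\sqrt2D_w}w\ln\ell+C_w\varrho+\frac{CD_{\max}}\ell.$$

Lemma 1 gives $Q+R\le R_{\rm st}+2Q$. Combine this with Eqs. (20) and (22). For every $\epsilon\in(0,1)$, all large $L$ and all $\ell\ge2$, we obtain

$$V\langle Q+R\rangle\le\Big[(1+\epsilon)\frac V\tau\ln\ell+C_\epsilon\Big]\langle\mathcal H\rangle+\frac{CVL^2D_{\max}}\ell.\tag{23}$$

*Part (b).* Take $\ell=L$. Since $D_{\max}\le L\varrho$, Eq. (22) absorbs the last term of Eq. (23) into $C_\epsilon\langle\mathcal H\rangle$. Thus $\mathcal H_\theta\ge0$ for large $L$ whenever $V\cos^2\theta\,\ln L\le(1-\epsilon)\tau$.

Conversely, choose a wall with $\mathcal E<(1+\epsilon/2)\tau$. Apply Eq. (19) with $k=2$ and $h=\lfloor L/2\rfloor$. The energy is negative for large $L$ whenever $V\cos^2\theta\,\ln L\ge(1+\epsilon)\tau$. This proves Eq. (7).

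*Part (c).* Take $\ln\ell=(1-\epsilon)\tau/(V\cos^2\theta)$, and use $L^2D_{\max}\le2\langle N\rangle$. For $\theta$ close to $90^\circ$ and large $L$, Eq. (23) gives

$$\mathcal H_\theta\ge\tfrac12\epsilon^2\,\mathcal H-CVN/\ell.$$

Hence $\Delta\le CV/\ell$. A ground state at $\mu_0$ has $\langle\mathcal H_\theta\rangle\le0$, so Eq. (22) also gives $\varrho_\infty\le C_\epsilon/\ell$.

For the opposite bounds, use the wall from part (b) with $h=\lceil\exp[(1+\epsilon)\tau/(V\cos^2\theta)]\rceil$ and $k=2\lfloor L/2h\rfloor$. By Eq. (19), the ground-state energy per site at $\mu_0$ is at most $-c_\epsilon V/h$. Lowering $\mu$ by $t$ raises it by at most $t$, so $\Delta\ge c_\epsilon V/h$. Since $\mathcal H\ge0$, a ground state also satisfies

$$\frac{c_\epsilon}h\le\frac{\langle Q+R\rangle}{L^2}\le C\sum_{r\ne0}\frac{\min(|r|_1\varrho,1)}{|r|^3}\le C\varrho\ln(2+1/\varrho).$$

Letting $\theta\to90^\circ$ and then $\epsilon\to0$ proves Eq. (8). ∎

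## IV. INSTABILITY REGION AT FINITE TEMPERATURE

Reference [4] reports density jumps and thermally stabilized phase separation at $\theta=75^\circ$ and $80^\circ$. The following complement to Theorem 1 shows that neither survives in the thermodynamic limit. Its proof adapts the argument of Refs. [5,6] to a quantum system with an interaction of both signs.

**Theorem 3.** *Let $\theta<90^\circ$. For every $J$, $T\ge0$ and $\mu$, all translation-invariant equilibrium states have the same filling. Consequently $n(\mu)$ is continuous, and macroscopic regions of different filling cannot coexist.*

*Proof.* We use the standard variational principle for absolutely summable interactions [13]. Equilibrium states minimize the free energy per site. They form a compact face of the set of invariant states, and its extreme points are ergodic. If the theorem fails, there are ergodic equilibrium states $\omega_1,\omega_2$ with fillings $n_1\ne n_2$.

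Divide the plane into slabs of $h$ diagonals. Form the product of the restrictions of $\omega_1$ and $\omega_2$ to alternate slabs. We compare this state with the average of $\omega_1$ and $\omega_2$. The filling is unchanged. By subadditivity, the entropy per site does not decrease. The hopping energy per site changes by $O(J/h)$.

Let $g(r)$ be the sum of the connected density correlations of $\omega_1$ and $\omega_2$. The interaction energy per site changes by

$$-\frac V{4h}\sum_rv_\theta(r)\Big[(n_1-n_2)^2\,\|m\|_{2h}+\min(|m|,h)\,g(r)\Big].\tag{24}$$

By Eq. (12), $\sum_rv_\theta(r)\|m\|_{2h}=4\sqrt2\cos^2\theta\,\ln h+O(1)$.

We claim that the sum containing $g$ is $o(\ln h)$. The region $|r|>h/2$ contributes $O(1)$. Divide the rest into dyadic shells, and set

$$\Psi_j(\mathbf k)=\sum_{2^j\le|r|<2^{j+1}}v_\theta(r)\,|m|\,e^{i\mathbf k\cdot r}.$$

These functions are uniformly bounded. Summation by parts gives $\Psi_j(\mathbf k)=O(2^{-j})$ for each fixed $\mathbf k\ne0$ in the Brillouin zone. The function $g$ is the Fourier transform of a finite positive measure, which by ergodicity has no atom at $\mathbf k=0$. By dominated convergence, the contribution of shell $j$ tends to zero. There are $O(\ln h)$ shells, so the claim follows.

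The free energy per site therefore changes by at most

$$-\frac{\ln h}h\Big[\sqrt2V\cos^2\theta\,(n_1-n_2)^2-o(1)\Big].$$

This is negative for large $h$. Averaging the product state over translations contradicts the minimality of $\omega_1$ and $\omega_2$. ∎

Every filling between $0$ and $1$ is thus thermodynamically stable for $\theta<90^\circ$, already at $T=0$. The thermal stabilization seen in Ref. [4] is a property of finite samples.

## V. CONCLUSIONS

We have determined when hard-core dipolar bosons at $\varphi=45^\circ$ jump directly from the empty to the filled lattice. In the bulk, this requires in-plane dipoles and $V/J\ge g_c$. On a finite torus with $V/J>g_c$, the jump extends down to an angle with $\cos^2\theta_i\sim\tau/(V\ln L)$. The same quantum tension $\tau$ sets the bulk domain size and the width of the window of intermediate fillings. At $V/J=10$, our bounds determine $\tau$ to about four percent.

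These results reconcile the simulated first-order transition with the expected absence of bulk phase coexistence. They also predict a slow drift of $\theta_i$ with $L$ that simulations with periodically summed interactions can test.

We have not determined the exact value of $g_c$, or proved that the bulk domains are periodic. The persistence of the transition at $\theta=90^\circ$ for $T>0$, and the thermal shift of the onset at finite $L$, also remain open.
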